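\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\title{The Inclusive Semileptonic $B$ Decay Lepton Spectrum\\ to All Orders in $1/m_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the tree level heavy quark expansion of the electron spectrum in $B\to X_c e\overline\nu$ to all orders in $1/m_b$. Below the endpoint only four terms of the charm propagator contribute. The spectrum is a cubic polynomial in $m_c^2$, given by two local matrix elements and four light cone functions. We compare this result with Fermi motion models such as the ACCMM model, and show that at every order a single number measures what they cannot reproduce.
\end{abstract}

In this paper we study the electron energy spectrum of $B\to X_c e\overline\nu$ at leading order in $\alpha_s$ and at arbitrary order in $\Lambda/m_b$. We begin with the operator product expansion (OPE). The main result is eq.~(\ref{main}), which sums every power correction below the endpoint. The endpoint terms are contained in eq.~(\ref{master}). We then turn to models in which the meson decays as a mixture of free quarks, like that of Altarelli, Cabibbo, Corb\`o, Maiani and Martinelli (ACCMM) \cite{accmm}. We prove that no such model agrees with QCD at order $1/m_b^2$. We also prove that adding one term of fixed shape allows agreement through any order.

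There are two reasons to want such results. The inclusive determination of $|V_{cb}|$ uses moments of this spectrum, and each new order in $1/m_b$ has so far needed a separate and longer calculation. Furthermore, models are used where the expansion cannot be applied point by point, so one should know which features of QCD they can contain.

The OPE for this decay is due to Chay, Georgi and Grinstein \cite{cgg}. The spectrum was found at order $1/m_b^2$ in \cite{bsuv,mw}, at order $1/m_b^3$ in \cite{gk}, at order $1/m_b^4$ in \cite{dmt}, and at order $1/m_b^5$ in \cite{mtu,mmv,fin}. The last four papers give algorithms which can be continued one order at a time, but to our knowledge they have not been carried further. The leading endpoint singularities have been summed into shape functions \cite{shape}, and towers of terms related by reparametrization invariance were summed in \cite{mv}. The work closest to ours is that of Mannel and Tackmann \cite{mt}. They expand the spectrum in light cone operators, with a result that is complete through $1/m_b^2$ away from the endpoint. We will see that an expansion about the light cone can be arranged to terminate.

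On the side of models, Cs\'aki and Randall \cite{cr} and Baillie \cite{baillie} showed that a suitable definition of $m_b$ removes the $1/m_b$ correction from the ACCMM spectrum. Randall's review \cite{randall}, which is our starting point, argues that this model departs from QCD at the next order. Its endpoint behavior was examined in \cite{roman}. These papers leave open whether a more general model could do better.

Our tools are standard. They are the fixed point gauge \cite{nsvz}, the Hadamard--DeWitt recursion \cite{dewitt}, and nonlocal light cone operators \cite{bb}. The treatment of the charm quark and neutrino as one loop is also familiar \cite{bsuv,mt}. So is the fact that only the singular part of a propagator contributes to a decay rate \cite{shifman}.

We set $m_b=1$ and neglect the electron mass. Define
\[
y=2E_e,\qquad z=1-y,\qquad \rho=m_c^2,\qquad \epsilon=\Lambda/m_b .
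\]
The meson velocity is $v$. The electron momentum is $l=yn/2$, with $n^2=0$ and $n\cdot v=1$. Write
\begin{equation}
\frac{d\Gamma}{dy}=2\Gamma_0\,y^2f,\qquad
\Gamma_0=\frac{G_F^2|V_{cb}|^2m_b^5}{192\pi^3},\qquad
w(k^2)=\frac{(k^2-\rho)_+^3}{k^4},
\end{equation}
where $s_+=s\,\theta(s)$. At $k=v-l$ we have $k^2=z$ and $n\cdot k=1$, and free quark decay gives
\begin{equation}
f_0=n\cdot\partial_k\,[v\cdot k\,w]
=\theta(z-\rho)\left[1+2z-3\rho-\frac{(3-\rho)\rho^2}{z^2}+\frac{2\rho^3}{z^3}\right].
\label{free}
\end{equation}

Let $P_\mu=iD_\mu$ and $[P_\mu,P_\nu]=iG_{\mu\nu}$, so that $\slashed P^2=P^2+\frac12\sigma\cdot G$. We use the full QCD field $b_v=e^{iv\cdot x}b$ and write $\vev{O}=\vev{B|O|B}/2M_B$. The tree level OPE is the expansion of the charm propagator in the background gluon field. We call $f_N$ the contribution of operators with $N$ covariant derivatives, counting $G$ as two. Their matrix elements are $O(\epsilon^N)$. All of our QCD results are identities for the formal series $f=\sum f_N$, whose terms are distributions in $0<y<1$.

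Let us first find the propagator. In the gauge $x\cdot A(x)=0$,
\[
P_\mu=i\partial_\mu+A_\mu,\qquad A_\mu(x)=\int_0^1du\,u\,x^\nu G_{\nu\mu}(ux),
\]
and
\[
\slashed P^2=-\Box+2iA\cdot\partial+i(\partial\cdot A)+A^2+\tfrac12\sigma\cdot G .
\]
Define matrices in spin and color by
\begin{equation}
C_0=\slashed x,\qquad C_r(x)=\int_0^1du\,u^{r-2}\,(\slashed P^2C_{r-1})(ux).
\label{rec}
\end{equation}
They satisfy $(r-1+x\cdot\partial)C_r=\slashed P^2C_{r-1}$. The integral for $r=1$ exists because $\slashed P^2\slashed x$ vanishes at the origin, and $C_1(0)=0$. On a term of degree $d$ in $x$, the integral just divides by $r-1+d$. The term of degree $d$ in $C_r$ is a gauge covariant operator of dimension $2r-1+d$.

Only the part $S=\slashed P/(\slashed P^2-\rho)$ of the propagator survives between left handed currents. Let $g_r(x)$ be the Fourier transform of $(d/dp^2)^r\ln(p^2-\rho)$, with $g_{-1}$ defined by an antiderivative. We claim that
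\begin{equation}
S(x,0)=\frac i2\sum_{r\ge0}C_r(x)\,g_r(x).
\label{prop}
\end{equation}
To verify this, use
\[
\partial_\mu g_r=\tfrac12x_\mu g_{r-1},\qquad
(-\Box-\rho)g_1=\delta^4(x),\qquad
(-\Box-\rho)g_r=-(r-1)g_{r-1}\quad(r\ge2).
\]
Together with $x\cdot A=0$ and $C_1(0)=0$, these give
\begin{align*}
(\slashed P^2-\rho)(C_0g_0)&=(\slashed P^2C_0)g_0+2\slashed\partial\,\delta^4(x),\\
(\slashed P^2-\rho)(C_rg_r)&=(\slashed P^2C_r)g_r-[(r-1+x\cdot\partial)C_r]\,g_{r-1}\qquad(r\ge1).
\end{align*}
The sum telescopes, leaving $(\slashed P^2-\rho)S=i\slashed\partial\,\delta^4(x)=\slashed P\,\delta^4(x)$. This equation has only one solution as a series in the background field, since each order is found by dividing by $p^2-\rho$. So (\ref{prop}) is the propagator of the usual OPE.

Now include the leptons. If $\nu$ is the antineutrino momentum, the Fierz identity reads
\[
\gamma_\alpha P_LS\gamma_\beta P_L\;\tr[\slashed\nu\gamma^\alpha P_L\slashed l\gamma^\beta P_L]
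=4\,\slashed\nu P_L\,\tr[\slashed lP_LS],
\]
with traces over Dirac indices only. We therefore need just the color matrices
\[
c_r(x)=\tfrac12\tr[\slashed nP_LC_r(x)],\qquad c_0=n\cdot x .
\]
In momentum space the propagator carries $p=k-\nu$, and $x$ acts as $-i\partial/\partial k$. Taking the discontinuity replaces $g_r$ by $(-\partial_\rho)^r\theta(p^2-\rho)$, up to a common constant. In the rest frame of $k$ the neutrino energy is at most $(k^2-\rho)/2\sqrt{k^2}$, so
\[
\int\frac{d^3\nu}{2\nu^0}\,\nu_\beta\,\theta\big((k-\nu)^2-\rho\big)=\frac\pi{12}\,k_\beta\,w(k^2).
\]
Finally, in a forward matrix element $\overline b_v(x)$ can be replaced by $\overline b_v(0)e^{ix\cdot P}$, where $P$ acts on all fields to its right and $x$ is a parameter. Fixing the normalization with (\ref{free}), we obtain
\begin{equation}
f=\sum_{r\ge0}M_r^\beta(-i\partial_k)\Big[k_\beta\,(-\partial_\rho)^rw(k^2)\Big]_{k=v-l},
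\label{master}
\end{equation}
where
\[
M_r^\beta(x)=i\vev{\overline b_v\gamma^\beta(1-\gamma_5)\,e^{ix\cdot P}c_r(x)\,b_v}.
\]
The order $N$ term $f_N$ comes from the part of $M_r$ of degree $N+1-2r$ in $x$.

The important point is that $w$ is a cubic polynomial in $\rho$ for $k^2>\rho$. The terms with $r\ge4$ are therefore supported at the endpoint $z=\rho$, and they begin only at order $1/m_b^7$. Below the endpoint, the sum stops at $r=3$ at every order in $1/m_b$. Collecting powers of $k^2$ gives
\begin{equation}
f=\widehat M_0^\beta[k_\beta k^2]+3\widehat M_1^\beta[k_\beta]
+6\widehat M_2^\beta\Big[\frac{k_\beta}{k^2}\Big]+6\widehat M_3^\beta\Big[\frac{k_\beta}{k^4}\Big],
\qquad
\widehat M_r=\sum_{j=0}^r\frac{(-\rho)^j}{j!}M_{r-j}.
\label{four}
\end{equation}

The first two terms can be evaluated exactly. They involve the two local matrix elements
\begin{equation}
\mu_G^2=\tfrac14\vev{\overline b\,\{\sigma\cdot G,\slashed v\}\,b},\qquad
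X=\vev{\overline b\,\slashed n\;n\cdot P\,b}.
\end{equation}
The first reduces to the usual chromomagnetic parameter in the static limit. The second is $M_B/m_b$ times the fraction of the meson's momentum carried by the $b$ quark.

In the first term of (\ref{four}), $e^{P\cdot\partial_k}$ shifts the argument of the polynomial $n\cdot\partial_k(k_\beta k^2)$, with symmetric ordering. The axial part vanishes by parity, and what remains is
\[
\vev{\overline b\,[\,\slashed n(P-l)^2+\{\slashed P-\slashed l,\,n\cdot P\}\,]\,b}=3-\mu_G^2-2Xy .
\]
Here we used the equation of motion and $\vev{\overline b\slashed nb}=1$. These imply $\vev{\overline b\slashed nP^2b}=1-\mu_G^2$ and $2\vev{\overline b\,n\cdot P\,b}=\vev{\overline b\{\slashed n,\slashed P\}b}=2$.

The second term needs $M_0$ and $M_1$ only to first order in $x$. From (\ref{rec}),
\[
C_1=\tfrac14\{\sigma\cdot G,\slashed x\}+O(x^2)=x_\alpha K^{\alpha\delta}\gamma_\delta\gamma_5+O(x^2),
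\]
where the antisymmetric tensor $K$ is proportional to the dual of $G$. Then $c_1=x_\alpha K^{\alpha\delta}n_\delta+O(x^2)$, and by parity only the axial current contributes to $M_1$. Covariance and one contraction give
\[
\vev{\overline bK^{\alpha\delta}\gamma^\beta\gamma_5b}=\tfrac13\mu_G^2\,(v^\alpha g^{\delta\beta}-v^\delta g^{\alpha\beta}),
\]
so that
\begin{equation}
M_1^\beta=\tfrac i3\mu_G^2\,(x^\beta-n^\beta\,v\cdot x)+O(x^2).
\label{m1}
\end{equation}
The second term of (\ref{four}) is therefore $3\mu_G^2-3\rho$.

For the last two terms, notice that
\[
\frac{k_\beta}{k^2}=\tfrac12\partial_\beta\ln k^2,\qquad
\frac{k_\beta}{k^4}=-\tfrac18\partial_\beta\Box\ln k^2 .
\]
Their sum is thus $H(-i\partial_k)\ln k^2$, with $H=3ix_\beta(\widehat M_2^\beta+\frac14x^2\widehat M_3^\beta)$. Explicitly,
\begin{align}
H(x)=-3\Big\langle\overline b_v\,\slashed x(1-\gamma_5)\,e^{ix\cdot P}\Big[&c_2-\rho c_1+\tfrac12\rho^2c_0\nonumber\\
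&+\tfrac14x^2\big(c_3-\rho c_2+\tfrac12\rho^2c_1-\tfrac16\rho^3c_0\big)\Big]b_v\Big\rangle .
\label{H}
\end{align}
Since $\Box\ln k^2=4/k^2$ is harmonic, any term of $H$ containing $(x^2)^2$ drops out. The expansion about the light cone therefore ends at first order in $x^2$. Moreover $H$ is linear in $n$, which can appear only as $n\cdot v$ or $n\cdot x$. With $t=v\cdot x$ we may write
\begin{equation}
H=\int d\xi\,e^{i(\xi-1)t}\left[\phi_1-\frac{x^2}4\phi_2+\frac i2\,n\cdot x\Big(\phi_3+\frac{x^2}4\phi_4\Big)\right]+O\big((x^2)^2\big).
\label{phi}
\end{equation}
This defines the moments of four functions $\phi_a(\xi)$ about $\xi=1$ in terms of local operators. The exponential shifts $k$ to $\xi v-l$, where $k^2=\xi(\xi-y)$ and $n\cdot k=\xi$. Carrying out the derivatives, we find for $y<1-\rho$, to all orders in $1/m_b$,
\begin{equation}
\boxed{\begin{aligned}
f={}&3-3\rho+2\mu_G^2-2Xy\\
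&+\int d\xi\left[\phi_1\ln[\xi(\xi-y)]+\frac{\phi_2}{\xi(\xi-y)}+\frac{\phi_3}{\xi-y}+\frac{\phi_4}{\xi(\xi-y)^2}\right].
\end{aligned}}
\label{main}
\end{equation}
The integrals stand for their moment expansions. Because $H(0)=0$ we have $\int\phi_1=0$, so no logarithm survives in any $f_N$.

Equation (\ref{main}) has several immediate consequences. The slope of the polynomial part is exactly $-2X$. The operators in $H$ contain at most six field strengths apart from the Wilson line, since each step of (\ref{rec}) adds at most two. The dependence on $m_c^2$ is exactly cubic. The logarithms and inverse powers of $m_c$ found in the moments \cite{ic,mmv} can thus come only from the endpoint, at any order.

The cubic term is especially simple. Let $q(\xi)$ be the twist two distribution of the $b$ quark, defined at $x^2=0$ by
\[
\vev{\overline b_v\slashed x\,e^{ix\cdot P}b_v}=t\int d\xi\,q(\xi)\,e^{i(\xi-1)t}.
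\]
Only $\phi_4$ contains $\rho^3$, and a factor $it$ differentiates its kernel with respect to $\xi$. The coefficient of $\rho^3$ in $f$ is therefore
\begin{equation}
\int d\xi\,q(\xi)\,\frac{3\xi-y}{\xi^2(\xi-y)^3}.
\end{equation}
For this term a parton model description like that of \cite{jp} has no higher twist corrections.

As a check, we recover the known low orders. At second order we need (\ref{m1}) and the standard matrix elements \cite{mw}
\begin{align*}
\vev{\overline b_v\gamma^\beta P^\mu b_v}&=\tfrac16(\mu_\pi^2-\mu_G^2)(5v^\beta v^\mu-2g^{\beta\mu}),\\
\tfrac12\vev{\overline b_v\gamma^\beta\{P^\mu,P^\nu\}b_v}&=\tfrac13\mu_\pi^2\,v^\beta(v^\mu v^\nu-g^{\mu\nu}).
\end{align*}
The resulting correction to $f$ is
\begin{align}
&\mu_\pi^2\left[-\frac{5y}3-\frac{y(5-2y)\rho^2}{z^4}+\frac{2y(10-5y+y^2)\rho^3}{3z^5}\right]\nonumber\\
+\,&\mu_G^2\left[2+\frac{5y}3-\frac{2(1+2z)\rho}{z^2}-\frac{3(1+z)\rho^2}{z^3}+\frac{5(3+2z+z^2)\rho^3}{3z^4}\right],
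\label{second}
\end{align}
in agreement with \cite{bsuv,mw}.

At third order, the part of $C_1$ quadratic in $x$ is
\[
-\tfrac i6\big[x^\lambda x^\nu D_\lambda G_{\nu\mu}\gamma^\mu+\slashed x\,x^\nu D^\mu G_{\mu\nu}\big]
+\tfrac18\{\sigma\cdot(x\cdot D\,G),\slashed x\}.
\]
Applying $-\Box$ and the Bianchi identity gives $C_2(0)=\frac{2i}3\gamma^\nu D^\mu G_{\mu\nu}$. The Darwin parameter enters through $\vev{\overline b_v(D_\lambda G_{\nu\mu})b_v}=\frac23\rho_D^3(g_{\lambda\nu}v_\mu-g_{\lambda\mu}v_\nu)$. At this order one finds
\[
M_2^\beta=-\tfrac43\rho_D^3v^\beta,\qquad x_\beta M_1^\beta=\tfrac19\rho_D^3\,t\,(x^2+2t\,n\cdot x).
\]
Through first order in $\rho$, the integral in (\ref{main}) then contributes
\begin{equation}
-4\rho_D^3\,\frac{1+z}z+\frac83\,\rho\,\rho_D^3\,\frac{1+z+z^2}{z^3}.
\label{third}
\end{equation}
This matches eq.~(21) of \cite{gk}, apart from a multiple of $y$ which belongs to $X$.

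To sum up, three steps of the recursion (\ref{rec}) determine the spectrum below the endpoint at every order. Each $f_N$ there is a linear function of $z$ plus poles at $z=0$. One of these poles is special. Let $R$ be the coefficient of $1/z$ in $f$. From (\ref{main}),
\begin{equation}
R=\int d\xi\,\Big[\xi\phi_1+\frac{\phi_2}\xi+\phi_3\Big].
\label{R}
\end{equation}
By (\ref{second}) and (\ref{third}), $R=-4\rho\mu_G^2+O(\epsilon^3)$ in general, and $R=-4\rho_D^3+O(\epsilon^4)$ when $\rho=0$.

We can now compare QCD with models. By a Fermi motion model we mean any average of free quark decays over the momentum $p$ and spin $s$ of the $b$ quark and over the final squared mass $\rho'$. The mass $W=\sqrt{p^2}$ may float, the variables may be correlated, and the weights need not be positive or normalized. We ask only that the fluctuations be soft. This means that $p$ and $\rho'$ stay in a fixed compact range with $p^0>0$, and that the absolute moments of order $j$ of $(p-v,\rho'-\rho)$ are $O(\epsilon^j)$. The ACCMM model is an example, whichever definition of $m_b$ one adopts. Spectra will be compared after integration against smooth test functions.

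A single quark contributes
\begin{equation}
n\cdot\partial_k\,[u\cdot k\,w(k^2;\rho')]_{k=p-l},\qquad u=(p-Ws)/p^0,
\label{quark}
\end{equation}
averaged over the electron direction. Below its endpoint, (\ref{quark}) is a linear function of $y$ plus
\begin{equation}
3\rho'^2\,\frac{p^2\,u\cdot n-2\,u\cdot p\;n\cdot p}{k^4}
-\rho'^3\left[\frac{u\cdot n}{k^4}-\frac{4\,u\cdot k\;n\cdot p}{k^6}\right],
\qquad k^2=p^2-y\,n\cdot p .
\label{tail}
\end{equation}
As a rational function of $y$, this falls like $1/y^2$ at infinity. So do all its derivatives with respect to $p$ and $\rho'$. At $p=v$ their only pole is at $z=0$, so none of them contains a term $1/z$.

To use this, take $0<\rho<1$. For $N\ge1$ let $V_N$ be the space of distributions
\[
\theta(z-\rho)\Big[\alpha+\alpha'z+\sum_{j=1}^{N+3}\frac{\alpha_j}{z^j}\Big]+\sum_j\beta_j\,\delta^{(j)}(z-\rho)
\]
which are no more singular at the endpoint than $\partial_z^N(z-\rho)_+^2$. Its dimension is $2N+3$. Let $V_N^0$ be the subspace with $\alpha_1=0$. In (\ref{master}), the term $r$ of $f_N$ has $N+1-2r$ derivatives. It therefore has a pole of order at most $N+3-2r$, and an endpoint singularity no worse than $\partial_z^{N-r}(z-\rho)_+^2$. Hence $f_N\in V_N$.

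For a model, expand (\ref{quark}) about $p=v$ and $\rho'=\rho$. After smearing, the remainder beyond order $N$ is $O(\epsilon^{N+1})$ by the moment condition. By (\ref{tail}), the terms that are kept lie in $V_N^0$. Now $V_N$ is finite dimensional, so some test function extracts $\alpha_1$ from its elements. It follows that {\it a Fermi motion model can agree with QCD through order $\epsilon^N$ only if $R$ vanishes through that order.}

Since $\rho\mu_G^2\ne0$ for $B\to X_ce\overline\nu$, every such model fails at second order. No choice of momentum distribution, floating masses or polarization avoids this. For a massless final quark the same argument applies below the endpoint, and the Darwin term rules out agreement at third order.

We now show that $R$ is the only obstruction. Let $\chi=(z-\rho)_+/z^2$. This lies in $V_1$ and has $\alpha_1=1$. For every $N$ and sufficiently small $\epsilon$, we will construct a model such that
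\begin{equation}
f=f_{\rm model}+R\,\chi+O(\epsilon^{N+1}),
\label{converse}
\end{equation}
including the endpoint terms. We may take $N$ even.

Consider an unpolarized quark at rest with mass $\xi$, and let $\rho'=\xi(\xi-\eta)$, so that its endpoint is $y=\eta$. With $e=(\eta-y)_+$ and $d=\xi-y$, eq.~(\ref{quark}) becomes
\[
F(\xi,\eta)=\xi\left(\frac{3e^2}d-\frac{e^3}{d^2}\right)+\xi^2\left(\frac{3e^2}{d^2}-\frac{2e^3}{d^3}\right).
\]
Derivatives of $F$ will be evaluated at $\xi=1$, $\eta=1-\rho$, where $F=f_0$. In particular,
\[
\partial_\xi F=f_0-\frac{6\rho e^2}{z^4},\qquad
\partial_\eta F=\frac{3e(z+\rho)}{z^2}+\frac{6\rho e}{z^3}.
\]
We need one more function. Give the quark a velocity $\beta\hat m$ and a spin along $\hat m$, and average over the unit vector $\hat m$. Then $u=(1-\beta)(1,-\hat m)$, and the term of first order in $\beta$ is
\[
U=-f_0+\tfrac13\big[(6+2y)w'-y^2w''\big]
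=-f_0-\tfrac13\partial_\xi F+\big(1-\tfrac\rho3\big)\partial_\eta F-\frac{8\rho e}{z^3}.
\]
The functions $f_0$, $\partial_\xi F$, $\partial_\eta F$ and $e/z^3$ are independent, as one sees from the coefficients of $z^{-4}$, $z$ and $1$ in turn. So $f_0$, $U$, $\partial_\xi F$ and $\partial_\eta F$ form a basis of $V_1^0$.

For $j\ge2$, the function $\partial_\xi^jF$ has a pole of order exactly $j+3$ and vanishes quadratically at the endpoint. The function $\partial_\eta^jF$ has a pole of order at most three, and has the strongest endpoint singularity allowed in $V_j$. These two therefore extend a basis of $V_{j-1}^0$ to one of $V_j^0$. We can write uniquely
\begin{equation}
\sum_{j\le N}f_j-R\chi=\tau_0f_0+\epsilon\tau_1U+\sum_{j=1}^N\frac{\epsilon^j}{j!}\big(\lambda_j\,\partial_\xi^jF+\lambda_j'\,\partial_\eta^jF\big),
\label{coord}
\end{equation}
with $R$ truncated at order $N$.

Let us find these coordinates as $\epsilon\to0$. The matrix elements in $f_1$ are $O(\epsilon^2)$, so $\tau_0\to1$ and $\tau_1,\lambda_1,\lambda_1'\to0$. The strongest singularities of $f_j$ come from the term $r=0$ in (\ref{master}), with all $j+1$ derivatives acting on $w$. In the static limit this part is
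\[
\frac1{j!}\vev{\overline b_v(2k\cdot P)^jb_v}\,(1+z)\,w^{(j+1)}(z).
\]
The leading pole of $\partial_\xi^jF$ and the leading endpoint singularity of $\partial_\eta^jF$ are those of $(1+z)w^{(j+1)}$. Evaluating $2k=2v-yn$ at $y=1$ and at $y=1-\rho$, we get
\begin{align*}
\lambda_j&\to A_j\equiv\lim_{\epsilon\to0}\epsilon^{-j}\vev{\overline b_v[(2v-n)\cdot P]^jb_v},\\
\lambda_j'&\to B_j\equiv\lim_{\epsilon\to0}\epsilon^{-j}\vev{\overline b_v[(2v-(1-\rho)n)\cdot P]^jb_v}.
\end{align*}
These are the moments of the light cone shape function and of its analogue along the charm direction \cite{shape}.

For the model, take $\xi=1+\epsilon a$ and $\eta=1-\rho+\epsilon b$, with $a$ and $b$ independent and with moments $a_j$ and $b_j$. Take $\beta=\epsilon\kappa$, and let the total weight be $\tau$. Expand through order $\epsilon^N$ in the basis of (\ref{coord}). A term of order $j$ lies in $V_j^0$, so the coordinates are polynomials in $\epsilon,\tau,\kappa,a_j,b_j$. A mixed derivative $\partial_\xi^i\partial_\eta^{j-i}F$ with $0<i<j$ lies in $V_{j-1}^0$, so its contribution to the coordinates carries at least one extra power of $\epsilon$. At $\epsilon=0$ we therefore have
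\[
(\tau_0,\tau_1,\lambda_j,\lambda_j')=\tau\,\big(1,\ \kappa,\ a_j+O(\kappa),\ b_j+O(\kappa)\big).
\]
The Jacobian is nonsingular at $(\tau,\kappa,a_j,b_j)=(1,0,A_j,B_j)$. By the implicit function theorem, for small $\epsilon$ there are parameters near this point which reproduce the QCD coordinates exactly. Any $N$ moments can be realized by signed weights on $N+1$ fixed points. This proves (\ref{converse}).

The weights can be chosen positive under one further hypothesis. Suppose the matrices $(A_{i+j})$ and $(B_{i+j})$, for $0\le i,j\le N/2$, are positive definite. This holds if the two shape functions are positive distributions supported on more than $N/2$ points. For $N=2$ it says only that $\mu_\pi^2>0$. The nearby matrices $(a_{i+j})$ and $(b_{i+j})$ are then positive definite as well. Such a moment sequence is realized by a probability distribution on $N/2+1$ points, which can be chosen to depend continuously on the moments \cite{akh}. The model is then a positive mixture of free quark decays with soft fluctuations.

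This construction concerns the electron spectrum only, and is not meant as a picture of the meson. In particular, its small correlation between spin and velocity violates parity. If that correlation is omitted, the same proof gives (\ref{converse}) with one more added term, a multiple of $U$.

We have found that the tree level lepton spectrum is simpler than its operator basis suggests. Below the endpoint it is given at all orders by (\ref{main}), and through any order it differs from a suitable Fermi motion model by the one number (\ref{R}). The agreement of the ACCMM model with QCD at first order is thus the most that any soft model of this kind can achieve for $b\to c$. We have not included radiative corrections, and we make no claim about the convergence of the series or about violations of duality. Nor have we reduced the moments of the $\phi_a$ to a minimal set of operators, which would be the next step toward using them in a fit.

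\end{document}
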